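\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\Ha}{\mathcal{H}^{N-1}}
\newcommand{\Co}{\mathbf{C}}
\newcommand{\J}{J_{\lambda,\Co}}
\newcommand{\pa}{\partial}

\title[Capillary energy outside convex sets]{A short proof of the isoperimetric inequality for the capillary energy outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a drop outside a convex set has at least the capillary energy of the spherical cap of equal volume on a flat support, with equality only for such caps resting on a facet. The drop is cut into finitely many pieces and the classical Wulff inequality is applied to each piece. The argument works directly for sets of finite perimeter and nonsmooth obstacles, and needs neither a boundary value problem nor regularity theory.
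\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$ and $\lambda\in(-1,1)$, and let the obstacle $\Co\subset\R^N$ be closed and convex, with nonempty interior. A liquid drop in contact with $\Co$ is described by a set of finite perimeter $E\subset\R^N\setminus\Co$, and its capillary energy is
\[
\J(E):=\Ha(\pa^*E\setminus\Co)-\lambda\,\Ha(\pa^*E\cap\pa\Co),
\]
where $\pa^*E$ denotes the reduced boundary. We refer to \cite{AFP,Maggi} for sets of finite perimeter, which we identify when they differ by a null set.

The question is whether a convex obstacle can allow a lower energy than a half-space does, for a drop of given volume. To describe the optimal drop on a half-space, let $B$ be the open unit ball and consider the solid caps
\[
B^t_n:=\{\xi\in B:\ \xi\cdot n>t\},\qquad t\in\R,\ n\in\Sph .
\]
The cap $B^\lambda:=B^\lambda_{e_N}$ rests on $\mathbf H:=\{x_N\leq\lambda\}$ with contact angle $\arccos\lambda$. The divergence theorem for the field $x\mapsto x$ gives
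\begin{equation}\label{eq:cap}
J_{\lambda,\mathbf H}(B^\lambda)=N|B^\lambda|.
\end{equation}
For $v>0$ we write $B^\lambda[v]$ for a dilate of $B^\lambda$ of volume $v$, translated so that its base (the flat part of its boundary) lies on $\pa\mathbf H$. A \emph{facet} of $\Co$ is an $(N-1)$-dimensional intersection of $\Co$ with a supporting hyperplane. We prove the following.

\begin{theorem}\label{thm:main}
Let $\lambda$ and $\Co$ be as above. If $E\subset\R^N\setminus\Co$ has finite perimeter and $|E|=v\in(0,\infty)$, then
\begin{equation}\label{eq:main}
\J(E)\geq J_{\lambda,\mathbf H}(B^\lambda[v])=N|B^\lambda|^{\frac1N}v^{\frac{N-1}N}.
\end{equation}
Equality occurs exactly when $E$ is a cap isometric to $B^\lambda[v]$ whose base lies in a facet of $\Co$.
\end{theorem}

For $\lambda=0$ the inequality is due to Choe, Ghomi and Ritor\'e \cite{CGR}; see \cite{FM} for the equality case with nonsmooth obstacles and \cite{LWW} for another proof. For general $\lambda$ and cylinders $\Co=\mathcal C\times\R^{N-2}$, $\mathcal C\subset\R^2$, Theorem~\ref{thm:main} is the main result of Fusco, Julin and Morini \cite{FJM}. Together with Pratelli, they later extended it to all convex sets \cite{FJMP}. Both papers apply Cabr\'e's ABP method \cite{Cabre} to a Neumann problem, and both rest on a delicate measure estimate for convex partitions made of subdifferentials.

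The shortest earlier proof of \eqref{eq:main} that we know is due to Anastasi, Julin and Morini \cite{AJM}, and covers anisotropic energies too. It avoids the measure estimate by adapting the elliptic operator and the test functions to the distance from $\Co$. It still needs boundary regularity for a Neumann problem, a viscosity argument on the contact line, and smooth approximations of $E$ and $\Co$ that meet transversally. It does not characterize equality.

The proof below needs none of these steps. Besides basic properties of reduced boundaries, it uses only the classical Wulff theorem in $\R^N$. One estimate yields both the inequality and the equality case.

\subsection{Overview of the proof}

Normalize $|E|=|B^\lambda|$, and suppose for a moment that $\Co$ is a polyhedron $\{\max_i\ell_i\leq0\}$, where the $\ell_i$ are affine functions with distinct unit gradients $\nu_i$. Let $E_i$ be the part of $E$ where $\ell_i$ is the largest of these functions. Let $A_i$ be the part of $B$ where $\xi\cdot\nu_i-b_i$ is positive and is the largest of the functions $\xi\cdot\nu_j-b_j$. We choose the constants $b_i$ so that $|A_i|=|E_i|$. Adding the Wulff inequalities for the pairs $(E_i,A_i)$ gives
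\[
N|B^\lambda|\leq\sum_i\int_{\pa^*E_i}h_{A_i}(\nu_{E_i})\,d\Ha ,
\]
where $h_{A_i}$ is the support function of $A_i$. The cut between $E_i$ and $E_j$ is parallel to a hyperplane separating $A_i$ from $A_j$, so the total contribution of the cuts is nonpositive. The integrand is at most $1$ on the free surface, and at most $-b_i$ on the wetted region. Thus \eqref{eq:main} follows if $b_i\geq\lambda$. This is automatic: up to a null set, the whole cap $B^{b_i}_{\nu_i}$ is covered by the cells $A_j$, and their total volume is only $|B^\lambda|$.

For a general obstacle we use more and more supporting hyperplanes, keeping $E$ and $\Co$ fixed. In the equality case the constants $b_i$ on the wetted region must tend to $\lambda$. A set of volume $|B^\lambda|$ cannot contain two different caps $B^\lambda_n$, so the wetted region has a constant normal. Uniqueness in Wulff's theorem then identifies $E$.

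Several ingredients come from earlier work. Cutting two sets by parallel hyperplanes into pieces of matching volumes is the idea of the Hadwiger--Ohmann proof of the Brunn--Minkowski inequality \cite{HO}. The existence of the $b_i$ is a standard fact of semi-discrete optimal transport \cite{AHA,GLSY}, and we reproduce its usual variational proof. Viewing a cap as a Wulff shape goes back to Winterbottom \cite{Win}, and is used for planar convex obstacles in \cite{CQZ}. Convex cells attached to normals of $\Co$ appear in \cite{FJM,FJMP}, where they are dictated by the Neumann solution and their volumes are not prescribed. Finally, cutting $E$ according to the gradient of $\max_i\ell_i$ can be seen as a discrete counterpart of the use of the distance function in \cite{AJM}, where the key step also consists in covering a whole cap.

\section{The Wulff approach for the capillary energy}

This section collects the tools. In Section~\ref{sec:wulff} we state the classical results that we use, and in Section~\ref{sec:cells} we construct the cells $A_i$. The free surface and the wetted region of $E$ are denoted by
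\[
\Sigma:=\pa^*E\setminus\Co,\qquad \Gamma:=\pa^*E\cap\pa\Co .
\]
They form a partition of $\pa^*E$, so both have finite $\Ha$-measure. On boundaries, ``a.e.'' always refers to $\Ha$.

\subsection{Reduced boundaries and Wulff's theorem}\label{sec:wulff}

Let $F$ be a set of finite perimeter, with outer unit normal $\nu_F$. By De Giorgi's theorem \cite[Theorem~3.59]{AFP}, the blow-ups of $F$ at $x\in\pa^*F$ converge to the half-space $\{y: y\cdot\nu_F(x)<0\}$. We need three standard facts.
\begin{itemize}
\item[(a)] If $x\in\pa^*F$, $n\in\Sph$ and $F\subset\{y:(y-x)\cdot n\leq0\}$, then $\nu_F(x)=n$. This follows at once by blowing up.
\item[(b)] At a.e.\ $x\in\Gamma$ the set $\Co$ has a unique outer unit normal $\nu_\Co(x)$, and $\nu_E(x)=-\nu_\Co(x)$. Indeed, $\pa\Co$ is locally the graph of a convex function, hence differentiable a.e., and at such points of $\Gamma$ the sets $E$ and $\Co$ blow up to disjoint half-spaces.
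\item[(c)] If finitely many sets of finite perimeter $F_i$ partition $\R^N$ up to null sets, then a.e.\ point of $\pa^*F_i$ belongs to $\pa^*F_j$ for exactly one $j\neq i$, and there $\nu_{F_j}=-\nu_{F_i}$. See \cite[Theorem~4.17]{AFP}.
\end{itemize}

For a bounded set $A\subset\R^N$ let $h_A(n):=\sup_{\xi\in A}\xi\cdot n$. Wulff's theorem reads as follows; see \cite{Taylor,FoMu}, or \cite[Theorem~1.1]{FMP}.

\begin{theorem}\label{thm:wulff}
Let $A\subset\R^N$ be nonempty, bounded, open and convex, and let $F$ be a set of finite perimeter with $|F|=|A|$. Then
\[
\int_{\pa^*F}h_A(\nu_F)\,d\Ha\geq N|A|,
\]
with equality if and only if $F$ is a translate of $A$.
\end{theorem}

It is customary to assume $0\in A$. This makes no difference, because translating $A$ adds a linear function to $h_A$, and $\int_{\pa^*F}\nu_F\,d\Ha=0$.

\subsection{Convex cells of prescribed volume}\label{sec:cells}

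The next lemma provides the Wulff shapes with which the pieces of $E$ will be compared.

\begin{lemma}\label{lem:cells}
Let $(\nu_i)_{i\in I}$ be finitely many distinct unit vectors, and let $v_i>0$ satisfy $\sum_{i\in I}v_i=|B^\lambda|$. Then there are real numbers $b_i$ such that the open convex sets
\begin{equation}\label{eq:cells}
A_i:=\big\{\xi\in B:\ \xi\cdot\nu_i>b_i,\quad \xi\cdot\nu_i-b_i>\xi\cdot\nu_j-b_j\ \text{ for all } j\in I\setminus\{i\}\big\}
\end{equation}
have volume $|A_i|=v_i$. Moreover,
\begin{equation}\label{eq:union}
\Big|\bigcup_{i\in I}B^{b_i}_{\nu_i}\Big|=|B^\lambda|\qquad\text{and}\qquad b_i\geq\lambda\quad\text{for all }i\in I.
\end{equation}
\end{lemma}

\begin{proof}
For $b\in\R^I$ set
\[
g_b(\xi):=\max\Big\{0,\ \max_{i\in I}(\xi\cdot\nu_i-b_i)\Big\},\qquad
\Psi(b):=\int_Bg_b\,d\xi+\sum_{i\in I}v_ib_i .
\]
Write $b_i^\pm=\max\{\pm b_i,0\}$. Linear functions have zero integral on $B$, so $\int_Bg_b\,d\xi\geq|B|\max_ib_i^-$. Hence
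\[
\Psi(b)\geq\big(|B|-|B^\lambda|\big)\max_{i\in I}b_i^-+\sum_{i\in I}v_ib_i^+\longrightarrow\infty\qquad\text{as }|b|\to\infty,
\]
and the continuous function $\Psi$ has a minimum point $b$.

The affine functions defining $g_b$, including $0$, have distinct gradients. Therefore, outside finitely many hyperplanes, exactly one of them attains the maximum, and $\pa_{b_i}g_b(\xi)=-\chi_{A_i}(\xi)$ for almost every $\xi\in B$. Since $g_b(\xi)$ is $1$-Lipschitz in $b_i$, we may differentiate under the integral sign and get $0=\pa_{b_i}\Psi(b)=v_i-|A_i|$.

The union in \eqref{eq:union} is $B\cap\{g_b>0\}$. Outside the same hyperplanes it is the disjoint union of the $A_i$, so its volume is $\sum_iv_i=|B^\lambda|$. In particular $|B^{b_i}_{\nu_i}|\leq|B^\lambda|$, and this forces $b_i\geq\lambda$.
\end{proof}

\section{The isoperimetric inequality outside convex sets}

Since $J_{\lambda,r\Co}(rE)=r^{N-1}\J(E)$ for $r>0$, we assume from now on that $|E|=|B^\lambda|$. By \eqref{eq:cap}, the inequality to be proved is then $\J(E)\geq N|B^\lambda|$.

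\subsection{Cutting the drop}

We carry out the argument of the overview with finitely many supporting hyperplanes of $\Co$, and record the error.

\begin{proposition}\label{prop:cut}
Given $y_1,\dots,y_m\in\pa\Co$, there are Borel functions $n:\Gamma\to\Sph$ and $\beta:\Gamma\to[\lambda,\infty)$, taking finitely many values, such that
\begin{gather}
(y-x)\cdot n(x)\leq\min_{k\leq m}|x-y_k|\qquad\text{for a.e.\ $x\in\Gamma$ and all $y\in\Co$},\label{eq:normal}\\
\big|B^{\beta(x)}_{n(x)}\cup B^{\beta(x')}_{n(x')}\big|\leq|B^\lambda|\qquad\text{for all }x,x'\in\Gamma,\label{eq:two}\\
\J(E)-N|B^\lambda|\geq\int_\Gamma(\beta-\lambda)\,d\Ha-\int_\Gamma|n-\nu_\Co|\,d\Ha .\label{eq:deficit}
\end{gather}
\end{proposition}

\begin{proof}
Choose an outer unit normal $\nu_k$ to $\Co$ at $y_k$ and set $\ell_k(x):=(x-y_k)\cdot\nu_k$. Then $\max_\Co\ell_k=0$, so $\nu_j=\nu_k$ implies $\ell_j=\ell_k$. We keep one index $i$ for each distinct normal and define
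\[
U_i:=\Big\{x\in\R^N:\ \ell_i(x)=\max_{k\leq m}\ell_k(x)\Big\},\qquad E_i:=E\cap U_i,\qquad I:=\{i:|E_i|>0\}.
\]
The closed polyhedra $U_i$ cover $\R^N$ and overlap only along hyperplanes. Each $E_i$ has finite perimeter, being the intersection of finitely many half-spaces with a set of finite volume and perimeter. For $i\in I$, let $b_i$ and $A_i$ be given by Lemma~\ref{lem:cells} with $v_i=|E_i|$.

Apply (c) to the partition formed by $\R^N\setminus E$ and the $E_i$, $i\in I$. It shows that a.e.\ $x\in\pa^*E$ lies in $\pa^*E_i$ for exactly one index $i=i(x)\in I$, and that $\nu_{E_i}(x)=\nu_E(x)$. On the exceptional null set let $i(x)$ be a fixed element of $I$. We define
\[
n(x):=\nu_{i(x)},\qquad\beta(x):=b_{i(x)}\qquad\text{for }x\in\Gamma .
\]
Then $\beta\geq\lambda$ and \eqref{eq:two} follow from \eqref{eq:union}. Since $\pa^*E_i\subset U_i$, for a.e.\ $x\in\Gamma$ and all $y\in\Co$ we have
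\[
(y-x)\cdot n(x)=\ell_{i(x)}(y)-\ell_{i(x)}(x)\leq-\max_{k\leq m}\ell_k(x)\leq\min_{k\leq m}|x-y_k|,
\]
which is \eqref{eq:normal}.

To prove \eqref{eq:deficit}, we apply Theorem~\ref{thm:wulff} to each pair $(E_i,A_i)$, sum over $i\in I$, and split the boundaries according to (c). This gives
\begin{equation}\label{eq:sum}
N|B^\lambda|\leq\int_{\pa^*E}h_{A_{i(x)}}(\nu_E(x))\,d\Ha(x)+\sum_{\substack{i,j\in I\\ i\neq j}}\int_{\pa^*E_i\cap\pa^*E_j}h_{A_i}(\nu_{E_i})\,d\Ha .
\end{equation}
Let $x\in\pa^*E_i\cap\pa^*E_j$. Then $\ell_i(x)=\ell_j(x)$ and $E_i\subset\{\ell_j-\ell_i\leq0\}$, so (a) gives $\nu_{E_i}(x)=(\nu_j-\nu_i)/|\nu_j-\nu_i|$. By \eqref{eq:cells},
\[
h_{A_i}(\nu_{E_i}(x))\leq\frac{b_j-b_i}{|\nu_j-\nu_i|}.
\]
The right-hand side changes sign when $i$ and $j$ are exchanged. Hence the last sum in \eqref{eq:sum} is nonpositive.

On $\Sigma$ we use $h_{A_i}(\nu_E)\leq1$, which holds because $A_i\subset B$. At a.e.\ point of $\Gamma$, by (b) and \eqref{eq:cells}, every $\xi\in A_i$ satisfies
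\[
\xi\cdot\nu_E=-\xi\cdot\nu_i+\xi\cdot(\nu_i-\nu_\Co)\leq-b_i+|\nu_i-\nu_\Co|.
\]
Therefore \eqref{eq:sum} yields
\[
N|B^\lambda|\leq\Ha(\Sigma)+\int_\Gamma\big(-\beta+|n-\nu_\Co|\big)\,d\Ha .
\]
Since $\J(E)=\Ha(\Sigma)-\lambda\Ha(\Gamma)$, this is \eqref{eq:deficit}.
\end{proof}

\subsection{Proof of the main result}

It remains to let the points $y_k$ fill $\pa\Co$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\textbf{Step 1: the inequality.}
Fix a dense sequence $(y_k)$ in $\pa\Co$, and let $n_m,\beta_m$ be the functions given by Proposition~\ref{prop:cut} for $y_1,\dots,y_m$. By \eqref{eq:normal}, for a.e.\ $x\in\Gamma$ every limit point of $(n_m(x))$ is an outer unit normal to $\Co$ at $x$. By (b) it follows that $n_m\to\nu_\Co$ a.e.\ on $\Gamma$, and so $\int_\Gamma|n_m-\nu_\Co|\,d\Ha\to0$ by dominated convergence. Now \eqref{eq:deficit} gives
\begin{equation}\label{eq:limit}
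\J(E)-N|B^\lambda|\geq\limsup_{m\to\infty}\int_\Gamma(\beta_m-\lambda)\,d\Ha\geq0,
\end{equation}
and \eqref{eq:main} is proved.

\smallskip\noindent
\textbf{Step 2: equality forces a constant normal on $\Gamma$.}
Assume that $\J(E)=N|B^\lambda|$. Since $\beta_m\geq\lambda$, \eqref{eq:limit} shows that $\beta_m\to\lambda$ in $L^1(\Gamma)$. Along a subsequence, $(n_m,\beta_m)\to(\nu_\Co,\lambda)$ a.e.\ on $\Gamma$. If $x,x'$ are two points of convergence, \eqref{eq:two} and Fatou's lemma give
\[
\big|B^\lambda_{\nu_\Co(x)}\cup B^\lambda_{\nu_\Co(x')}\big|\leq|B^\lambda|.
\]
Each of these two caps has volume $|B^\lambda|$, so they agree up to a null set. The barycenter of $B^\lambda_n$ is a positive multiple of $n$, and therefore $\nu_\Co(x)=\nu_\Co(x')$. Hence there is $e\in\Sph$ with $\nu_E=-e$ a.e.\ on $\Gamma$. If $\Ha(\Gamma)=0$, this holds with any $e$.

\smallskip\noindent
\textbf{Step 3: identification of $E$.}
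The cap $A:=B^\lambda_e$ satisfies $h_A\leq1$ on $\Sph$ and $h_A(-e)=-\lambda$. By Theorem~\ref{thm:wulff} and Step~2,
\[
N|B^\lambda|\leq\int_{\pa^*E}h_A(\nu_E)\,d\Ha=\J(E)-\int_\Sigma\big(1-h_A(\nu_E)\big)\,d\Ha\leq N|B^\lambda|.
\]
Both inequalities are thus equalities. The first gives $E=x_0+B^\lambda_e$ for some $x_0\in\R^N$, and the second gives $h_A(\nu_E)=1$ a.e.\ on $\Sigma$. On the base $D$ of $E$ we have $h_A(\nu_E)=-\lambda<1$, so a.e.\ point of $D$ belongs to $\Gamma$. As $\pa\Co$ is closed, $D\subset\pa\Co$. A hyperplane supporting $\Co$ at the center of the disk $D$ must contain $D$, so $D$ lies in a facet.

Conversely, let $E=x_0+B^\lambda_e$ have its base in a facet of $\Co$. By (b) the outer normal of this facet is $e$, so $\Co\subset\{x:(x-x_0)\cdot e\leq\lambda\}$. Up to null sets, $\Gamma$ is then the base of $E$ and $\Sigma$ is the spherical part of $\pa E$. Hence $\J(E)=N|B^\lambda|$ by \eqref{eq:cap}.
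\end{proof}

\begin{remark}
Obstacles with empty interior, also considered in \cite{FJM,FJMP}, need only one cut. Let $\Co\subset\{x_N=0\}$, $E_1:=E\cap\{x_N\geq0\}$ and $E_2:=E\cap\{x_N\leq0\}$. Wetting is now counted on both sides:
\[
\J(E):=\Ha(\pa^*E\setminus\Co)-\lambda(w_1+w_2),\qquad w_i:=\Ha(\pa^*E_i\cap\Co).
\]
Take $\ell_1(x)=x_N$ and $\ell_2(x)=-x_N$ in the proof of Proposition~\ref{prop:cut}. Outside $\Co$ estimate the integrands in \eqref{eq:sum} as before, and on $\pa^*E_i\cap\Co$ use $h_{A_i}(\nu_{E_i})=h_{A_i}(-\nu_i)\leq-b_i$. This gives
\[
\J(E)-N|B^\lambda|\geq\sum_{i\in I}(b_i-\lambda)w_i\geq0 .
\]
If $\J(E)=N|B^\lambda|$, then $w_1$ and $w_2$ cannot both be positive, because $b_1=b_2=\lambda$ contradicts \eqref{eq:union}. So at most one side is wetted, $\nu_E$ is constant a.e.\ on $\Gamma$, and Step~3 shows that $E$ is a cap isometric to $B^\lambda$ with its base in $\Co$.
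\end{remark}

\end{document}
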